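\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[cm]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Co{\mathcal{C}}
\def\X{\mathcal{X}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\W{\mathcal{W}}

\title{Exponential mixing for a viscoelastic bar \\ with non-monotone stress and white noise forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Viscoelasticity, Phase transitions, Invariant measure, Synchronisation by noise}
\subjclass[2020]{60H15, 37L40, 74D10, 74N20}

\begin{document}

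\begin{abstract}
We study the long time behaviour of a one-dimensional viscoelastic bar, fixed at one end, whose stress law need not be monotone. Without noise, such a bar may have uncountably many stable equilibria, as well as equilibria with infinitely many unstable directions. We subject it to a space-time white body force and to a white-in-time end load, both of arbitrary positive intensity. For smooth and asymptotically linear stress laws, we prove that there is a unique invariant measure, and that it attracts every bounded initial strain exponentially fast. The strain is continuous under this measure, although no discontinuity disappears in finite time. The main step is to show that the Lyapunov exponent of the strain is negative at every material point, by means of a change of the noise which pushes that point and leaves the strain unchanged outside a small interval.
\end{abstract}

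\maketitle

\section{Introduction}

\subsection{Viscoelastic bar with random forcing}

The displacement $u$ of a randomly forced viscoelastic bar is described by
\begin{equation}\label{eq:bar}
\begin{gathered}
\partial_{tt}u=\partial_x\big(\sigma(\partial_xu)+\partial_{xt}u\big)+b\,\xi,\qquad x\in(0,1),\quad t\geq0,\\
u(t,0)=0,\qquad \big(\sigma(\partial_xu)+\partial_{xt}u\big)(t,1)=a\,\dot B_t,
\end{gathered}
\end{equation}
where $\xi$ is a space-time white noise and $B$ is an independent Brownian motion. A constant mean load can be absorbed in $\sigma$.

For $a=b=0$ and a non-monotone $\sigma$, this is a classical model of phase transitions in solids~\cite{Eri75,AB82,Peg87}. Every bounded strain $v=\partial_xu$ such that $\sigma(v)=0$ almost everywhere is then an equilibrium. Pego~\cite{Peg87} showed that equilibria with coexisting phases can be stable even if they do not minimise the energy, so that the bar remembers its initial arrangement of phases forever. Whether noise erases this memory has, to our knowledge, remained open. In this work we prove that it does, however weak the noise in~\eqref{eq:bar} may be.

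\subsubsection{Notations}

We write $\|\cdot\|$ for the norm of $L^\infty=L^\infty(0,1)$ and $|\cdot|_2$ for that of $L^2=L^2(0,1)$, and we set $\|(p,q)\|=\|p\|+\|q\|$. Let $\Co=C([0,1])$, $\Co_*=\{p\in\Co:p(1)=0\}$ and $\V=H^1(0,1)\cap\Co_*$. The operator $A:\V\to\V'$ is defined by $\langle Ap,\chi\rangle=\int p'\chi'$. Its eigenvalues are $\lambda_j=(j-\frac12)^2\pi^2$, $j\geq1$, with eigenfunctions $e_j(x)=\sqrt2\cos(\sqrt{\lambda_j}x)$, and it satisfies the standard bounds
\begin{equation}\label{eq:heat}
\|\e^{-tA}f\|\leq\|f\|,\qquad \|\e^{-tA}f\|\leq Ct^{-1/4}\e^{-t}|f|_2,\qquad t^{1/2}\|\partial_x\e^{-tA}f\|+t\|A\e^{-tA}f\|\leq C\|f\|.
\end{equation}
From now on, a subscript $t$ denotes the value at time $t$. The positive constants $c$ and $C$ may change from line to line.

\subsubsection{Assumptions on the stress and the noise}

\begin{assumption}[On $\sigma$, $a$ and $b$]\label{ass}
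We have $a>0$, $b>0$ and $\sigma(v)=mv+g(v)$, where $m>0$, the function $g$ is of class $C^2$ with $g,g',g''$ bounded, and $g'(v)\to0$ as $v\to+\infty$.
\end{assumption}

We set $L=\sup|\sigma'|$. There is no smallness condition on $g$ and no restriction on the number of phases. A bistable example is $\sigma(v)=v-2\tanh v$.

\subsubsection{Pego's variables}

Following~\cite{Peg87}, we set $p(x)=-\int_x^1\partial_tu$ and $q=v-p$. Integrating~\eqref{eq:bar} over $(x,1)$ leads to
\begin{equation}\label{eq:pq}
\dd p=\big(-Ap+\sigma(p+q)\big)\dd t-\dd G,\qquad \dd q=-\sigma(p+q)\dd t+\dd G,\qquad G_t(x)=aB_t+b\int_0^t\!\int_x^1\xi.
\end{equation}
We take~\eqref{eq:pq}, in the mild sense, as the definition of~\eqref{eq:bar}. The state $X=(p,q)$ belongs to $\X=\Co_*\times L^\infty$, which covers all initial velocities in $L^2$ and all initial strains in $L^\infty$. We equip $\X$ with the $\sigma$-field induced by $L^2\times L^2$.

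\subsection{Main results}

\begin{theorem}[Uniqueness of the invariant measure and exponential mixing]\label{th:main}
Under Assumption~\ref{ass}, Equation~\eqref{eq:pq} has a unique invariant probability measure $\mu$ on $\X$. This measure is concentrated on $\Co_*\times\Co$. Moreover, there exist $C,c>0$ such that
\[
\left|\E[\varphi(X_t)]-\int\varphi\,\dd\mu\right|\leq C(1+\|X_0\|)\e^{-ct}
\]
for all $X_0\in\X$, all $t\geq0$ and all $\varphi:\X\to\R$ such that $|\varphi(X)-\varphi(X')|\leq1\wedge\|X-X'\|$.
\end{theorem}

The second result describes what becomes of the phase boundaries of the initial strain.

\begin{theorem}[Fading of discontinuities]\label{th:jump}
Under Assumption~\ref{ass}, there exists $c>0$ such that for all $X_0\in\X$, almost surely,
\[
\sup_{t\geq0}\ \e^{ct}\inf_{\chi\in\Co}\|v_t-\chi\|<+\infty.
\]
However, if $v_0\notin\Co$, then $v_t\notin\Co$ for all $t\geq0$, so that the law of $X_t$ is singular with respect to $\mu$.
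\end{theorem}

Let us outline the argument. At each point $x$, the strain solves a scalar differential equation driven by the total stress at $x$. If this stress were an external noise, solutions of the scalar equation would be expected to synchronise. But the stress depends on the strain of the whole bar, and this feedback might hold a given point on an unstable branch of $\sigma$.

To exclude this, we construct a change of the noise which adds a small constant to the stress at a given point $x_0$, and does not affect the strain at distance greater than $\ell$ from $x_0$. Concealing the perturbation from the rest of the bar has a Girsanov cost of order $\ell^{6/5}$ per unit time, whereas the noise in an interval of length $\ell$ has variance of order $\ell$. The gap between these exponents forces the Lyapunov exponent at $x_0$ to be negative. We then make this contraction uniform in $x_0$, and use it in place of a Foias--Prodi estimate in a coupling argument.

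\begin{remark}[Scope of the assumptions]
The condition $a>0$ cannot be dropped from Theorem~\ref{th:main}. If $a=0$ and $v_0\in\Co$, then $\partial_tv_t(1)=-\sigma(v_t(1))$, so the end point keeps its phase as soon as $\sigma$ has two zeros. On the other hand, our proof does not cover the cubic law $\sigma(v)=v^3-v$, a bar with both ends fixed, or a body force which is smooth in space, and we make no claim about these cases.
\end{remark}

\subsection{Review of literature}

The deterministic theory goes back to Ericksen~\cite{Eri75} for the equilibria, and to Andrews and Ball~\cite{AB82} and Pego~\cite{Peg87} for their selection by the dynamics; see~\cite{BS15} for further references. The closest stochastic results that we know concern one-dimensional compressible fluids with a monotone pressure. Coti Zelati, Glatt-Holtz and Trivisa~\cite{CGT21} construct an invariant measure for a linear pressure, and Donatelli, Pescatore and Spirito~\cite{DPS26} do so in the presence of capillarity and damping. Both works leave uniqueness open, and both note in this respect that the unforced system has a single steady state. Their equations differ from~\eqref{eq:bar}, and Theorem~\ref{th:main} does not answer their questions. We are not aware of any earlier existence or uniqueness result for invariant measures of~\eqref{eq:bar} with a non-monotone stress.

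The usual routes to uniqueness are not available here. By Theorem~\ref{th:jump}, there is no convergence in total variation. This also occurs for semilinear wave equations~\cite{Tol20}, but there the nonlinearity is of lower order. The methods of~\cite{HM06,KS12,GMR17} rely on the damping of all but finitely many modes. In contrast, at a constant equilibrium $\bar v$ with $\sigma'(\bar v)<0$, the $j$-th mode of~\eqref{eq:bar} has the characteristic equation $s^2+\lambda_js+\sigma'(\bar v)\lambda_j=0$, so \emph{every} mode is unstable. Finally, we know of no order preserved by~\eqref{eq:pq}, which the method of~\cite{BS20} would require.

Several of our tools are borrowed. Deducing synchronisation from a negative exponent and an event which brings trajectories together is the strategy of~\cite{FGS17}. Events of this kind, on which the noise stays close to a prescribed path, are used for conservation laws in~\cite{DV15,BMR19}. The passage from pointwise to uniform exponents is in the spirit of~\cite{SS00}. The last section follows the generalised coupling method and the weak Harris theorem of~\cite{HMS11}, see also~\cite{BKS20}. The new ingredient is the localised change of noise of Section~\ref{s:exp}, and its use to bound the Lyapunov exponent.

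\subsection{Outline of the paper and comments on the presentation}

Section~\ref{s:prel} collects preliminary results. The Lyapunov exponent at a fixed point is estimated in Section~\ref{s:exp}. Section~\ref{s:sync} makes this estimate uniform and contains the proof of Theorem~\ref{th:jump}. Theorem~\ref{th:main} is proved in Section~\ref{s:mix}. Two linear estimates are proved in the Appendix. Assumption~\ref{ass} is in force throughout.

\section{Preliminary results}\label{s:prel}

\subsection{Well-posedness and changes of the noise}

The paths of $G$ are locally H\"older continuous with values in $\Co$. For any such path starting from $0$, the convolution
\[
O_t=\int_0^t\e^{-(t-s)A}\dd G_s=\e^{-tA}G_t+\int_0^tA\e^{-(t-s)A}(G_t-G_s)\dd s
\]
is continuous with values in $\Co_*$, by~\eqref{eq:heat}. Picard iteration then gives a unique solution $X\in C([0,\infty);\X)$ to
\begin{equation}\label{eq:mild}
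p_t=\e^{-tA}p_0+\int_0^t\e^{-(t-s)A}\sigma(v_s)\dd s-O_t,\qquad q_t=q_0-\int_0^t\sigma(v_s)\dd s+G_t,\qquad v=p+q.
\end{equation}
It is a measurable and adapted function of $G$, and it is Lipschitz continuous in $X_0$ for both the uniform and the $L^2$ norms.

If $\mathcal B$ is a separable closed subalgebra of $L^\infty$ containing $\Co$, then $\sigma$ maps $\mathcal B$ into itself by the Weierstrass theorem. Hence~\eqref{eq:pq} defines a Feller process on the separable Banach space $\X_{\mathcal B}=\Co_*\times\mathcal B$. Any two initial conditions lie in such a space, and none of our constants will depend on $\mathcal B$.

For $k\in H^1(0,1)$, set $|k|_G^2=a^{-2}k(1)^2+b^{-2}|k'|_2^2$. Let $k$ be a progressively measurable $H^1$-valued process and let $\kappa_t=\int_0^tk_s\dd s$. If the right-hand side below is finite, the Girsanov theorem provides a density $Z$ such that, under $Z\P$, the process $G+\kappa$ has the law of $G$ on $[0,T]$, and the Cauchy--Schwarz inequality gives
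\begin{equation}\label{eq:Z}
\E[Z^2]\leq\E\left[\exp\left(6\int_0^T|k_t|_G^2\dd t\right)\right]^{1/2}.
\end{equation}
Moreover, if $\int_0^T|k_t|_G^2\dd t\leq\delta^2$ almost surely, then by Pinsker's inequality the laws of $G$ and $G+\kappa$ on $[0,T]$ are at total variation distance at most $\delta$.

We set $z=p+G$. Formally, $\partial_tz$ is the total stress $\sigma(v)+\partial_tv$.

\begin{lemma}[Perturbed solutions]\label{lem:pert}
Let $X$ be a solution driven by $G$. Let $\kappa\in H^1(0,T;\V)$ with $\kappa_0=0$, $h\in C([0,T];\Co_*)\cap L^2(0,T;\V)$ and $r\in C^1([0,T];L^\infty)$ satisfy
\begin{equation}\label{eq:pert}
\partial_th+Ah=f+A\kappa,\qquad\partial_tr=-f,\qquad f=\sigma(v+r+h)-\sigma(v).
\end{equation}
Then $\tilde X=(p+h-\kappa,\,q+r+\kappa)$ is the solution driven by $G+\kappa$ with initial condition $X_0+(h_0,r_0)$, and $\tilde z=z+h$.
\end{lemma}

\begin{proof}
We have $\tilde v=v+r+h$, $(\partial_t+A)(h-\kappa)=f-\partial_t\kappa$ and $\partial_t(r+\kappa)=-f+\partial_t\kappa$. It suffices to add the mild form of these equations to~\eqref{eq:mild}.
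\end{proof}

\subsection{Tracers}

Given a solution $X$, a point $x\in[0,1]$ and $\eta\in\R$, we define the \emph{tracer} $Q_t(x,\eta)$ by
\[
Q_t(x,\eta)=\eta+G_t(x)-\int_0^t\sigma\big(Q_s(x,\eta)+p_s(x)\big)\dd s.
\]
It is continuous in $(t,x,\eta)$, and $q_t(x)=Q_t(x,q_0(x))$ for almost every $x$. The corresponding strain $y_t=Q_t(x,\eta)+p_t(x)$ satisfies
\begin{equation}\label{eq:y}
y_t=\eta+z_t(x)-\int_0^t\sigma(y_s)\dd s,\qquad\text{and}\qquad\Lambda_t(x,\eta):=\partial_\eta Q_t(x,\eta)=\exp\left(-\int_0^t\sigma'(y_s)\dd s\right).
\end{equation}
In particular $Q_t(x,\cdot)$ is increasing and $|\log\Lambda_t|\leq Lt$. The solution together with any collection of its tracers is a Markov process.

\subsection{A priori estimates}

Let $S_t$ be the semigroup of~\eqref{eq:pq} with $g=0$ and $G=0$. Let $\bar X=(\bar p,\bar q)$ be the solution with $g=0$, driven by $G$ and starting from $0$. The next two lemmas are proved in the Appendix.

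\begin{lemma}[Comparison with the linear bar]\label{lem:lin}
There exist $C,c>0$ such that:
\begin{itemize}
\item[(i)] $\|S_tX\|\leq C\e^{-ct}\|X\|$ for all $X\in L^\infty\times L^\infty$;
\item[(ii)] $\|X_t-\bar X_t\|+\sup_x|Q_t(x,\eta)-\bar q_t(x)|\leq C+C\e^{-ct}(\|X_0\|+|\eta|)$;
\item[(iii)] $\sup_{t\geq0}\E[\exp(c\sup_{t\leq s\leq t+1}\|\bar X_s\|^2)]<+\infty$.
\end{itemize}
\end{lemma}

\begin{lemma}[Time regularity of the strain]\label{lem:reg}
Let $\gamma=11/15$ and $x_1<1$. For $t\geq2$, set
\[
\Xi_t=\sup_{0<s\leq1}s^{-\gamma}\|v_t-v_{t-s}\|_{L^\infty(0,x_1)}.
\]
Then $\Xi_t\leq\bar\Xi_t+C\e^{-ct}\|X_0\|$, where $\bar\Xi$ does not depend on $X_0$ and $\sup_{t\geq2}\E[\exp(c\bar\Xi_t^2)]<+\infty$.
\end{lemma}

\subsection{Contraction under a large load}

A large and nearly constant load drives the whole bar into the region where $\sigma$ is almost linear.

\begin{lemma}[Contraction with positive probability]\label{lem:load}
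There exist $c,R_*>0$ and, for each $t>0$, an event $\Omega_t$ of positive probability, determined by $(G_s)_{s\leq t}$, with the following property. For every $R>0$ there exists $C_R$ such that on $\Omega_t$,
\[
\|X_t\|+|Q_t(x,\eta)|\leq R_*+C_R\e^{-ct},\qquad\|X_t-X'_t\|+|Q_t(x,\eta)-Q_t(x,\eta')|\leq C_R\e^{-ct},
\]
for all $x\in[0,1]$, all $|\eta|,|\eta'|\leq R$ and all solutions $X,X'$ driven by $G$ with $\|X_0\|,\|X_0'\|\leq R$.
\end{lemma}

\begin{proof}
Let $M>0$. Adding the path $s\mapsto mMs$, constant in space, to $G$ adds $(\mathrm{Id}-S_s)(0,M)$ to $\bar X_s$. This is a Cameron--Martin shift because $a>0$. A centred Gaussian measure on a separable Banach space charges every ball centred at the origin, so
\[
\Omega_t=\Big\{\sup_{s\leq t}\|\bar X_s-(\mathrm{Id}-S_s)(0,M)\|\leq1\Big\}
\]
has positive probability. On this event, Lemma~\ref{lem:lin} gives, for $s\leq t$,
\[
\|X_s-(0,M)\|+|Q_s(x,\eta)-M|\leq C_1+C_1\e^{-cs}(R+M),
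\]
where $C_1$ does not depend on $M$. This is the first bound.

After a time $s_R$ depending only on $R$ and $M$, the strains of both solutions and of the tracers are at least $M-2C_1$. Choose $M$ so large that $|g'|\leq\epsilon$ on $[M-2C_1,+\infty)$. For $s_R\leq s\leq t$, the Duhamel formula yields
\[
\|X_s-X_s'\|\leq C\e^{-c(s-s_R)}\|X_{s_R}-X'_{s_R}\|+C\epsilon\int_{s_R}^s\e^{-c(s-s')}\|X_{s'}-X'_{s'}\|\dd s',
\]
and $\sigma'\geq m-\epsilon$ along the tracers. For small $\epsilon$, the second bound follows from Gr\"onwall's lemma and~\eqref{eq:y}.
\end{proof}

\section{Negativity of the Lyapunov exponent at a fixed point}\label{s:exp}

In this section $x_0\in[0,1]$ is fixed, and the constants may depend on it.

\subsection{Statement of the main arguments}

\begin{prop}[Negative exponent]\label{prop:exp}
There exist $c_1,C>0$ such that for all $X_0\in\X$, $\eta\in\R$ and $t\geq0$,
\[
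\E[\log\Lambda_t(x_0,\eta)]\leq-c_1t+C(1+\|X_0\|^2).
\]
\end{prop}

The proof rests on the following lemma. We set $\rho_t=1\wedge(t-2)_+$. If $x_0<1$ we define $\Xi$ with $x_1=(1+x_0)/2$, and if $x_0=1$ we set $\Xi=\bar\Xi=0$.

\begin{lemma}[Pushing one point]\label{lem:push}
There exist $\ell_0,C>0$ with the following property. For all $X_0\in\X$, $\ell\in(0,\ell_0]$ and $\theta\in[0,1]$, there is a continuous adapted $H^1$-valued process $k$, vanishing on $[0,2]$, such that
\begin{equation}\label{eq:cost}
|k_t|_G^2\leq C\left(\frac{\theta^2}{\ell}+\ell^{6/5}(1+\Xi_t^2)\right),\qquad t\geq2,
\end{equation}
and such that the solution $\tilde X$ starting from $X_0$ and driven by $G+\int_0^\cdot k_s\dd s$ satisfies
\begin{equation}\label{eq:push}
\tilde z_t(x_0)=z_t(x_0)+\theta\int_0^t\rho_s\dd s,\qquad t\geq0.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:push}}

If $x_0=1$, then $z_t(1)=G_t(1)$, and we take for $k_t$ the constant function $\theta\rho_t$. We now assume that $x_0<1$. Let $I$ be the union of the two \emph{cells} $(x_0-\ell,x_0)$ and $(x_0,x_0+\ell)$, the first one being omitted if $x_0=0$. We take $\ell_0\leq1$ so small that $I\subset(0,x_1)$. We set
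\[
\tau=\ell^{3/2},\qquad\phi(x)=\left(1-\frac{|x-x_0|}{\ell}\right)_+,\qquad\psi(x)=\frac1\ell\,\psi_0\left(\frac{x-x_0}{\ell}\right),
\]
where $\psi_0\in C_c^\infty(0,1)$ is nonnegative with integral $1$. The proof has four steps.

\emph{Step 1: a linear problem in the cells.} Let $A_I$ be the operator $-\partial_{xx}$ with Dirichlet conditions on each cell. By scaling and the method of images, for $i,j\in\{0,1\}$,
\begin{equation}\label{eq:cell}
\|\partial_x^iA_I^j\e^{-sA_I}\|_{L^\infty(I)\to L^\infty(I)}\leq Cs^{-j-i/2}\e^{-s/\ell^2}.
\end{equation}
Let $F:\R\to L^\infty(I)$ be continuous and vanish at negative times. Set $\zeta_t=\int_0^t\e^{-(t-s)A_I}F_s\dd s$, and extend $F$ and $\zeta$ by $0$ outside $I$. Integrating by parts on each cell, we get
\begin{equation}\label{eq:zeta}
\partial_t\zeta+A\zeta=F+\nu\quad\text{in }\V',\qquad\nu_t=\sum_{\text{cells }(x_-,x_+)}\big(\partial_x\zeta_t(x_+)\delta_{x_+}-\partial_x\zeta_t(x_-)\delta_{x_-}\big),
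\end{equation}
where the derivatives are taken from inside the cell. We denote the total variation norm of measures by $|\cdot|$. Then $\nu_t=\int_0^\infty H(s)F_{t-s}\dd s$, where by~\eqref{eq:cell} the operators $H(s)$ satisfy
\begin{equation}\label{eq:H}
|H(s)\chi|+s|H'(s)\chi|\leq Cs^{-1/2}\e^{-s/\ell^2}\|\chi\|.
\end{equation}
We finally define
\[
J_t=\nu_t([0,1]),\qquad\bar J_t=\frac1\tau\int_0^\infty\e^{-s/\tau}J_{t-s}\dd s,\qquad\omega_t=\zeta_t-\tau\bar J_t\psi,
\]
so that $\tau\partial_t\bar J=J-\bar J$. The term $\tau\bar J\psi$ will absorb the fast oscillations of the flux $J$ inside $I$. With $F^*_t=\sup_{s\leq t}\|F_s\|$, we deduce from~\eqref{eq:cell} and~\eqref{eq:H} that
\begin{equation}\label{eq:omega}
|J_t|+|\bar J_t|\leq C\ell F_t^*,\qquad\|\omega_t\|\leq C\ell^{3/2}F_t^*,\qquad\|\omega_t-\omega_{t-s}\|\leq Cs^\gamma F_t^*\quad(0<s\leq1).
\end{equation}
For the last bound, we used $\|\tau\partial_t\bar J_t\,\psi\|\leq CF^*_t$ and $\int_0^\infty(1\wedge s/s')\e^{-s'}\dd s'\leq Cs^\gamma$.

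\emph{Step 2: the nonlinear problem.} We choose $F$ as the solution of
\begin{equation}\label{eq:F}
F_t=\sigma(v_t+\omega_t+n_t)-\sigma(v_t)-\theta\rho_t\phi,\qquad n_t=-\int_0^tF_s\dd s.
\end{equation}
The map $F\mapsto\omega$ is linear and causal, and has small norm if $\ell_0$ is small. Picard iteration therefore gives a unique solution, which is adapted and vanishes on $[0,2]$. Since
\[
\partial_tn=-mn-m\omega-\big(g(v+\omega+n)-g(v)\big)+\theta\rho\phi,
\]
we have $\|n_t\|\leq C+\sup_{s\leq t}\|\omega_s\|$. Hence $F_t^*\leq C+C\ell^{3/2}F_t^*$, and for small $\ell_0$, $F$ is bounded by a deterministic constant. In particular $n$ is Lipschitz continuous in time. Using~\eqref{eq:omega} and~\eqref{eq:F} for $s\leq1$, and the boundedness of $F$ for $s>1$, we obtain
\begin{equation}\label{eq:Fholder}
\|F_t-F_{t-s}\|\leq\Gamma_ts^\gamma\quad\text{for all $t\geq2$ and $s>0$},\qquad\Gamma_t=C(1+\Xi_t).
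\end{equation}

\emph{Step 3: time derivatives of the fluxes.} Since $\gamma>1/2$, the function $\nu$ is continuously differentiable, with
\[
\partial_t\nu_t=\int_0^\infty H'(s)(F_{t-s}-F_t)\dd s,\qquad\text{so that}\qquad|\partial_t\nu_t|\leq C\Gamma_t\ell^{2\gamma-1}=C\Gamma_t\ell^{7/15}.
\]
Indeed, the formula follows from an integration by parts when $F$ is smooth in time, and extends by mollification thanks to~\eqref{eq:H} and~\eqref{eq:Fholder}.

Next, $\|F_{t-s'}-F_{t-s'-s}\|\leq2\Gamma_t(s+s')^\gamma$, so~\eqref{eq:H} gives $|J_t-J_{t-s}|\leq C\Gamma_t\ell(\ell^{2\gamma}+s^\gamma)$. As $\ell^2\leq\tau$, it follows that
\[
|\partial_t\bar J_t|=\frac1{\tau^2}\left|\int_0^\infty\e^{-s/\tau}(J_t-J_{t-s})\dd s\right|\leq C\Gamma_t\ell\tau^{\gamma-1}=C\Gamma_t\ell^{3/5}.
\]

\emph{Step 4: the change of the noise.} With $\varrho_t=\int_0^t\rho_s\dd s$, we set
\[
h=\theta\varrho\phi+\omega,\qquad r=n-\theta\varrho\phi,\qquad\kappa=\theta\varrho\phi-\tau\bar J\psi+A^{-1}\big(\nu+(\bar J-J)\psi\big).
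\]
By~\eqref{eq:F}, the function $f$ of~\eqref{eq:pert} equals $F+\theta\rho\phi$. Thus $\partial_tr=-f$, and by~\eqref{eq:zeta},
\[
\partial_th+Ah=\theta\rho\phi+\theta\varrho A\phi+F+\nu+(\bar J-J)\psi-\tau\bar JA\psi=f+A\kappa.
\]
Lemma~\ref{lem:pert} applies, with $h_0=r_0=0$. Since $\phi(x_0)=1$ and $\omega_t(x_0)=0$, it yields~\eqref{eq:push}.

It remains to estimate
\[
k=\partial_t\kappa=\theta\rho\phi-\tau\partial_t\bar J\,\psi+A^{-1}\chi,\qquad\chi=\partial_t\nu+(\partial_t\bar J-\partial_tJ)\psi.
\]
We have $k_t(1)=0$. The signed measure $\chi$ is supported in $\bar I$. Its total mass is $\partial_t\bar J$, and its total variation is at most $2|\partial_t\nu|+|\partial_t\bar J|$. Since $(A^{-1}\chi)'(x)=-\chi([0,x])$ almost everywhere, we get
\[
|(A^{-1}\chi)'|_2^2\leq C\ell|\partial_t\nu|^2+C|\partial_t\bar J|^2.
\]
Furthermore $|\phi'|_2^2\leq2/\ell$ and $\tau^2|\psi'|_2^2\leq C$. Step~3 now gives
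\[
|k_t|_G^2\leq C\left(\theta^2/\ell+\Gamma_t^2\ell^{29/15}+\Gamma_t^2\ell^{6/5}\right),
\]
which implies~\eqref{eq:cost}.\qed

\subsection{Proof of Proposition~\ref{prop:exp}}

\emph{Step 1: response to a push.} For small $\ell$, set $\epsilon=\ell^{11/10}$ and $T=\ell^{-23/20}$. For $\theta\in[0,\epsilon]$, define
\[
y_t^\theta=\eta+z_t(x_0)+\int_0^t\big(\theta\rho_s-\sigma(y_s^\theta)\big)\dd s,\qquad\mathcal R^\theta=\int_3^{T+3}\exp\left(-\int_s^{T+3}\sigma'(y^\theta_{t})\dd t\right)\dd s.
\]
Here $z$ is the unperturbed process, so $y^0=y$. Since $\rho\geq0$, and $\rho=1$ after time $3$, we have $\partial_\theta y^\theta_{T+3}\geq\mathcal R^\theta$. On the other hand,
\[
\partial_t(y^\epsilon-y)\leq-m(y^\epsilon-y)+1+2\sup|g|,
\]
so $y^\epsilon-y\leq C$. Therefore $\int_0^\epsilon\mathcal R^\theta\dd\theta\leq C$ almost surely, and there exists a deterministic $\theta\in[0,\epsilon]$ such that $\E[\mathcal R^\theta]\leq C/\epsilon$.

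\emph{Step 2: change of measure.} Apply Lemma~\ref{lem:push} with this value of $\theta$. Since $\theta^2/\ell\leq\ell^{6/5}$, Lemma~\ref{lem:reg} gives
\[
\int_0^{T+3}|k_t|_G^2\dd t\leq C\ell^{6/5}\int_2^{T+3}(1+\bar\Xi_t^2)\dd t+C\ell^{6/5}\|X_0\|^2.
\]
As $\ell^{6/5}T=\ell^{1/20}$ is small, we deduce from~\eqref{eq:Z}, Jensen's inequality in time and Lemma~\ref{lem:reg} that
\[
\log\E[Z^2]\leq C+C\ell^{6/5}\|X_0\|^2,
\]
with $C$ independent of $\ell$. By~\eqref{eq:y} and~\eqref{eq:push}, $y^\theta$ is the strain of the tracer of $\tilde X$ started from $(x_0,\eta)$. Its law under $Z\P$ is therefore the law of $y$ under $\P$. Hence
\[
\E[\log\mathcal R^0]\leq2\log\E\big[\sqrt{\mathcal R^0}\big]=2\log\E\big[Z\sqrt{\mathcal R^\theta}\big]\leq\log\E[Z^2]+\log\E[\mathcal R^\theta].
\]
Jensen's inequality also gives $\log\mathcal R^0\geq\log T-\int_0^T\frac sT\sigma'(y_{3+s})\dd s$. As $\epsilon T=\ell^{-1/20}$, we conclude that
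\begin{equation}\label{eq:weighted}
\int_0^T\frac sT\,\E[\sigma'(y_{3+s})]\dd s\geq\frac1{20}\log\frac1\ell-C-C\ell^{6/5}\|X_0\|^2,
\end{equation}
uniformly in $\eta$.

\emph{Step 3: averaging over the starting time.} By Lemma~\ref{lem:lin}, $\E[\|X_{t'}\|^2]\leq C+C\e^{-ct'}\|X_0\|^2$. We may thus fix $\ell$ so small that~\eqref{eq:weighted} and the Markov property give, for all $t'\geq0$,
\[
\int_0^T\frac sT\,\E[\sigma'(y_{t'+3+s})]\dd s\geq1-C\e^{-ct'}\|X_0\|^2.
\]
We integrate over $t'\in[0,t]$. The resulting left-hand side differs from $\frac T2\int_0^t\E[\sigma'(y_s)]\dd s$ by at most $LT(T+3)$. The proposition follows from~\eqref{eq:y}, with $c_1=2/T$.\qed

\section{Uniform synchronisation of the tracers}\label{s:sync}

\subsection{Statement of the main arguments}

For a nonempty compact set $\I\subset[0,1]\times\R$, we define
\[
\I_t=\{(x,Q_t(x,\eta)):(x,\eta)\in\I\},\qquad w_t=1+\|X_t\|^2+\max_{(x,\eta)\in\I_t}\eta^2,\qquad\Phi_t=\max_{\I}\log\Lambda_t.
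\]
We have $|\Phi_t|\leq Lt$ and $\Phi_{s+t}\leq\Phi_s+\Phi_t^{(s)}$, where $\Phi^{(s)}$ is computed from $(X_s,\I_s)$ and the increments of the noise after time $s$. By Lemma~\ref{lem:lin}, there exist $C_0,T_*\geq1$ such that
\begin{equation}\label{eq:mom}
\begin{gathered}
\E[w_t]\leq C_0+C\e^{-ct}w_0,\qquad\E[w_t^2]\leq Cw_0^2\qquad(t\geq0),\\
\E[w_t]\leq C_0+\tfrac14w_0,\qquad\E[\|X_t\|^2]\leq C_0+\tfrac14\|X_0\|^2\qquad(t\geq T_*).
\end{gathered}
\end{equation}
Let $\mathfrak F$ be either the family of singletons in $\{x_0\}\times\R$, or the family of compact subsets of $U\times\R$ for a closed interval $U\subset[0,1]$. Both are preserved by $\I\mapsto\I_t$. We call $\mathfrak F$ \emph{stable} if there exists $c>0$ such that for every $\bar w$,
\begin{equation}\label{eq:stable}
\lim_{K\to+\infty}\ \sup_{\I\in\mathfrak F,\ w_0\leq\bar w}\P(\exists t\geq0:\Phi_t>K-ct)=0,
\end{equation}
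where the supremum is also over $X_0$.

\begin{prop}[Uniform contraction]\label{prop:unif}
The family of all compact subsets of $[0,1]\times\R$ is stable.
\end{prop}

We shall use two intermediary results.

\begin{lemma}[Criterion for stability]\label{lem:crit}
Let $c\in(0,L]$ and $T\geq T_*$. Assume that $\E[\Phi_T]\leq-cT$ whenever $\I\in\mathfrak F$ and $w_0\leq16C_0L/c$. Then $\mathfrak F$ is stable.
\end{lemma}

\begin{proof}
Let $D=cT/(4C_0)$. Since $\Phi_T\leq LT$, the assumption implies that $\E[\Phi_T]\leq-cT+Dw_0/2$ for all values of $w_0$. Set $\Psi_j=\sum_{i<j}\Phi_T^{(iT)}+Dw_{jT}$. By the Markov property and~\eqref{eq:mom}, the conditional expectation of $\Psi_{j+1}-\Psi_j$ given the past at time $jT$ is at most $-cT+DC_0=-3cT/4$. Hence
\[
\Phi_{jT}\leq\Psi_j\leq Dw_0+M_j-3cTj/4,
\]
where $M$ is a martingale starting from $0$ whose increments have second moments bounded by $Cw_0^2$. Doob's inequality on dyadic blocks gives, for $K\geq1$,
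\[
\P(\exists j:M_j>K+cTj/4)\leq\sum_{n\geq0}\frac{C2^nw_0^2}{(K+2^n)^2}\leq\frac{Cw_0^2}K.
\]
Since $\Phi_t\leq\Phi_{jT}+LT$ for $jT\leq t\leq(j+1)T$, we obtain~\eqref{eq:stable} with the rate $c/2$.
\end{proof}

\begin{lemma}[Synchronisation at a fixed point]\label{lem:sync}
Let $x_0\in[0,1]$. For $\I=\{x_0\}\times[\eta_-,\eta_+]$, set $D_t=Q_t(x_0,\eta_+)-Q_t(x_0,\eta_-)$. Then for every $\bar w$,
\[
\lim_{t\to+\infty}\ \sup_{w_0\leq\bar w}\E[D_t\wedge1]=0.
\]
\end{lemma}

\begin{proof}
Let $\mathsf h\in[0,1]$ be the supremum over $\bar w$ of the corresponding upper limits. Assume that $\mathsf h>0$, and set $\epsilon=\mathsf h/2$ and $w_*=1+(R_*+1)^2$.

By Proposition~\ref{prop:exp} and Lemma~\ref{lem:crit}, the singletons in $\{x_0\}\times\R$ are stable. So there exist $K,c>0$ such that, if $w_0\leq w_*$, then $\Lambda_t(x_0,\eta_-)\leq\e^{K-ct}$ for all $t$ with probability at least $1-\epsilon$. Moreover,
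\[
D_t\leq D_0\,\Lambda_t(x_0,\eta_-)\exp\left(\sup|\sigma''|\int_0^tD_s\dd s\right).
\]
Choose $\delta>0$ such that $2\delta\e^K\sup|\sigma''|<c\log2$. A continuity argument shows that
\begin{equation}\label{eq:local}
w_0\leq w_*\ \text{and}\ D_0\leq\delta\quad\Longrightarrow\quad\P\big(\forall t\geq0:D_t\leq2\delta\e^{K-ct}\big)\geq1-\epsilon.
\end{equation}

Now let $w_0\leq\bar w$. By~\eqref{eq:mom}, there is a time $t_0$ depending on $\bar w$ such that $\P(w_{t_0}\leq4C_0)\geq1/2$. We then apply Lemma~\ref{lem:load} with $R=2\sqrt{C_0}$, over a duration $t_1$ which does not depend on $\bar w$. At time $t_2=t_0+t_1$, the event $E=\{w_{t_2}\leq w_*,\ D_{t_2}\leq\delta\}$ has probability at least some $\pi>0$ which does not depend on $\bar w$.

We apply the Markov property at time $t_2$. On $E$ we use~\eqref{eq:local}, and on $E^c\cap\{w_{t_2}\leq w'\}$ we use the definition of $\mathsf h$. Since $\epsilon<\mathsf h$, this gives, for every $w'$,
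\[
\limsup_{t\to+\infty}\ \sup_{w_0\leq\bar w}\E[D_t\wedge1]\leq\pi\epsilon+(1-\pi)\mathsf h+C\bar w/w'.
\]
Letting $w'$ and then $\bar w$ tend to infinity, we find $\mathsf h\leq\pi\epsilon+(1-\pi)\mathsf h$, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unif}}

Fix $x_0$, and let $c_1\leq L$ be given by Proposition~\ref{prop:exp}. Set $\bar w=32C_0L/c_1$ and $R=\sqrt{\bar w}$. All the tracers at $x_0$ with $|\eta|\leq R$ lie between those started from $-R$ and $R$. If $D_t$ is the distance between the latter, then
\[
\max_{|\eta|\leq R}\log\Lambda_T(x_0,\eta)\leq\log\Lambda_T(x_0,R)+C\int_0^T(D_t\wedge1)\dd t.
\]
By Proposition~\ref{prop:exp} and Lemma~\ref{lem:sync}, we can fix $T\geq T_*$ such that the right-hand side has expectation at most $-3c_1T/4$, for all $\|X_0\|\leq R$.

Next, Gr\"onwall's lemma gives, for all $\eta$,
\[
|\log\Lambda_T(x,\eta)-\log\Lambda_T(x_0,\eta)|\leq C_T\left(\sup_{t\leq T}|G_t(x)-G_t(x_0)|+\int_0^T|p_t(x)-p_t(x_0)|\dd t\right).
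\]
By~\eqref{eq:heat} and~\eqref{eq:mild}, the last integral is at most
\[
C_T|x-x_0|\Big(1+\sup_{t\leq T}\|X_t\|\Big)+T\sup_{t\leq T}|O_t(x)-O_t(x_0)|.
\]
The fields $G$ and $O$ are continuous with integrable suprema. Therefore the supremum of these errors over $x\in U$ tends to $0$ in $L^1(\P)$ as $U$ shrinks to $\{x_0\}$, uniformly in $\|X_0\|\leq R$.

Consequently, $x_0$ has a neighbourhood $U$ in $[0,1]$, which we take to be a closed interval, such that $\E[\Phi_T]\leq-c_1T/2$ whenever $\I\subset U\times\R$ and $w_0\leq\bar w$. By Lemma~\ref{lem:crit}, the compact subsets of $U\times\R$ form a stable family. Finitely many such intervals cover $[0,1]$, and a union bound completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:jump}}

Take $\I=[0,1]\times[-\|q_0\|,\|q_0\|]$. The function $Q_t(\cdot,0)+p_t$ is continuous, and its distance to $v_t$ is at most $\e^{\Phi_t}\|q_0\|$. The first assertion thus follows from Proposition~\ref{prop:unif}.

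The map $(x,\eta)\mapsto(x,Q_t(x,\eta))$ is a homeomorphism of $[0,1]\times\R$, as is seen by solving the tracer equation backwards. It sends the graph of $q_0$ to the graph of $q_t$, so $v_t\in\Co$ implies $v_0\in\Co$. The singularity with respect to $\mu$ follows from Theorem~\ref{th:main}, whose proof does not use Theorem~\ref{th:jump}.\qed

\section{Convergence to the invariant measure}\label{s:mix}

We work in a space $\X_{\mathcal B}$, and write $P_t(X)$ for the law at time $t$ of the solution starting from $X$. For a continuous cost $d\geq0$, we denote by $\W_d$ the infimum of $\int d$ over all couplings of two measures. We set $V(X,X')=\|X\|^2+\|X'\|^2$.

\subsection{Coupling over one time interval}

\begin{lemma}[Coupling of two solutions]\label{lem:coup}
There exists $C_2\geq1$, and for each $T\geq1$ a constant $C_T$, with the following property. Let $X_0,X_0'\in\X_{\mathcal B}$ and $\Delta=\|X_0-X_0'\|$. There is a coupling $(X,X')$ of the solutions starting from $X_0$ and $X_0'$ such that
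\[
\P\big(\|X_T-X_T'\|>\Theta\Delta\big)\leq C_T\Delta,\qquad\Theta=C_2\e^{\Phi_T},
\]
where $\Phi_T$ is associated with $X$ and $\I=[0,1]\times[-R,R]$, $R=\|X_0\|\vee\|X_0'\|$.
\end{lemma}

\begin{proof}
Let $N\geq1$ and $N_t=(N^2t)\wedge N$. We solve
\[
\partial_th+Ah+N_th=f,\qquad\partial_tr=-f,\qquad f=\sigma(v+r+h)-\sigma(v),\qquad(h_0,r_0)=X_0'-X_0,
\]
and set $\kappa_t=-N_tA^{-1}h_t$. Then $\kappa_0=0$ and~\eqref{eq:pert} holds. By Lemma~\ref{lem:pert}, $\tilde X=(p+h-\kappa,q+r+\kappa)$ is the solution starting from $X_0'$ and driven by $G+\kappa$. Until $N$ is chosen, the constants $C_T$ do not depend on it.

\emph{Step 1: distance at time $T$.} Gr\"onwall's lemma gives $\|h_t\|+\|r_t\|\leq\e^{2Lt}\Delta$, so $\|f_t\|\leq C_T\Delta$ on $[0,T]$. Since $\int_s^tN_{s'}\dd s'\geq N(t-s)-1/2$, we have
\begin{equation}\label{eq:h}
\|h_t\|\leq2\e^{-Nt}\Delta+2\int_0^t\e^{-N(t-s)}\|f_s\|\dd s\leq\left(2\e^{-Nt}+\frac{C_T}N\right)\Delta.
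\end{equation}
The function $r^0_t(x)=Q_t(x,q_0'(x))-Q_t(x,q_0(x))$ solves the equation for $r$ with $h$ replaced by $0$, and $\|r_T^0\|\leq\e^{\Phi_T}\Delta$. Hence
\[
\|r_T\|\leq\|r_T^0\|+L\e^{LT}\int_0^T\|h_t\|\dd t\leq\left(\e^{\Phi_T}+\frac{C_T}N\right)\Delta.
\]
Moreover $\|f_s\|\leq L\|r_T\|+C_T(T-s+\e^{-Ns}+1/N)\Delta$. Inserting this in the first inequality of~\eqref{eq:h}, we get
\[
N\|h_T\|\leq2L\|r_T\|+C_T\Delta/N.
\]
Since $A^{-1}$ is bounded on $L^\infty$, it follows that $\|\tilde X_T-X_T\|\leq(C\e^{\Phi_T}+C_T/N)\Delta$, with $C$ independent of $T$ and $N$. We now fix $N\geq C_T\e^{LT}$. As $\Phi_T\geq-LT$, we obtain $\|\tilde X_T-X_T\|\leq\Theta\Delta$ with $C_2=C+1$.

\emph{Step 2: cost of the change of the noise.} We have
\[
k_t=\partial_t\kappa_t=N_th_t+A^{-1}\big((N_t^2-\partial_tN_t)h_t-N_tf_t\big).
\]
The energy estimate for $h$ gives $\int_0^T|\partial_xh_t|_2^2\dd t\leq C_T\Delta^2$. Hence $\int_0^T|k_t|_G^2\dd t\leq C_T\Delta^2$ almost surely, for a new constant $C_T$. The laws of $G+\kappa$ and $G$ are thus at total variation distance at most $C_T\Delta$. On an extension of the probability space, there is a process $G'$ with the law of $G$ which coincides with $G+\kappa$ on $[0,T]$ with probability at least $1-C_T\Delta$. We let $X'$ be the solution starting from $X_0'$ and driven by $G'$.
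\end{proof}

\begin{lemma}[A contracting cost]\label{lem:dist}
There exist $T\geq T_*$, $\alpha\in(0,1]$, $\beta>0$, $K\geq1$ and $\vartheta<1$ such that
\[
d(X,X')=1\wedge\Big(K\|X-X'\|^\alpha\big(1+\beta V(X,X')\big)\Big)
\]
satisfies $\W_d(P_T(X_0),P_T(X_0'))\leq\vartheta\,d(X_0,X_0')$ whenever $d(X_0,X_0')<1$.
\end{lemma}

\begin{proof}
Let $c\in(0,L]$ be a rate for which Proposition~\ref{prop:unif} holds, and set
\[
\alpha_0=\frac c{48L^2},\qquad\beta=\frac{c\alpha_0}{32C_0},\qquad\bar V=\frac{512\,C_0L}c.
\]
Write $V_t=V(X_t,X_t')$ for the coupling of Lemma~\ref{lem:coup}. By Proposition~\ref{prop:unif} and the bound $|\Phi_T|\leq LT$, we can fix $T\geq T_*\vee\alpha_0$ such that $|\log\Theta|\leq2LT$ always, and $\E[\log\Theta]\leq-cT/3$ when $V_0\leq\bar V$.

Let $\alpha=\alpha_0/T$. We use the inequality $\e^s\leq1+s+s^2$, valid for $|s|\leq1$. It shows that $\Theta^\alpha\leq1+3L\alpha_0\leq2$ always, and that $\E[\Theta^\alpha]\leq1-c\alpha_0/4$ when $V_0\leq\bar V$. By~\eqref{eq:mom},
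\[
\E[\Theta^\alpha(1+\beta V_T)]\leq\E[\Theta^\alpha]+\frac{c\alpha_0}8+\frac{\beta V_0}2.
\]
If $V_0>\bar V$, then $\beta V_0/4\geq4L\alpha_0\geq3L\alpha_0+c\alpha_0/4$. In both cases, we therefore have
\[
\E[\Theta^\alpha(1+\beta V_T)]\leq1-\frac{c\alpha_0}8+\frac34\beta V_0\leq\left(1-\frac{c\alpha_0}8\right)(1+\beta V_0).
\]
If $d(X_0,X_0')<1$, then $\Delta\leq\Delta^\alpha\leq d(X_0,X_0')/K$. Lemma~\ref{lem:coup} then yields
\[
\E[d(X_T,X_T')]\leq\left(1-\frac{c\alpha_0}8+\frac{C_T}K\right)d(X_0,X_0'),
\]
and it remains to choose $K$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We reproduce the short argument of the weak Harris theorem~\cite{HMS11}. We use the convexity of the optimal transport cost~\cite[Theorem~4.8]{Vil09} to iterate inequalities between transition probabilities.

\emph{Step 1: contraction.} Since $d\leq1$, Lemma~\ref{lem:dist} shows that $P_T$ does not increase $\W_d$. Its conclusion therefore holds for $P_{nT}$, for all $n\geq1$. By Lemma~\ref{lem:load}, we can fix $t_*=nT$ such that $d(X_{t_*},X'_{t_*})\leq1/2$ on $\Omega_{t_*}$, for any two solutions driven by $G$ with $V_0\leq8C_0$. So there exists $\vartheta_1<1$ such that
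\[
\W_d(P_{t_*}(X_0),P_{t_*}(X_0'))\leq\vartheta_1d(X_0,X_0')\qquad\text{if $d(X_0,X_0')<1$ or $V_0\leq8C_0$.}
\]
Choose $\beta_1>0$ such that $\vartheta_1(1+2\beta_1C_0)<1$, and set $\tilde d=\sqrt{d\,(1+\beta_1V)}$. By the Cauchy--Schwarz inequality and~\eqref{eq:mom},
\[
\W_{\tilde d}(P_{t_*}(X_0),P_{t_*}(X_0'))^2\leq\W_d(P_{t_*}(X_0),P_{t_*}(X_0'))\big(1+2\beta_1C_0+\beta_1V_0/4\big).
\]
If $d(X_0,X_0')<1$ or $V_0\leq8C_0$, the right-hand side is at most $\vartheta_1(1+2\beta_1C_0)\,\tilde d(X_0,X_0')^2$. Otherwise it is at most
\[
1+\frac{\beta_1V_0}2\leq\frac{1+4\beta_1C_0}{1+8\beta_1C_0}\,\tilde d(X_0,X_0')^2.
\]
Thus $P_{t_*}$ is a strict contraction for $\W_{\tilde d}$.

\emph{Step 2: conclusion.} Let $d_0(X,X')=1\wedge\|X-X'\|$. We have $d_0\leq\tilde d\leq C(1+\|X\|+\|X'\|)$. Iterating Step~1 and using the moment bounds of Lemma~\ref{lem:lin}, we obtain, for all $s,t\geq0$,
\[
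\W_{d_0}(P_t(X_0),P_{t+s}(X_0'))\leq C(1+\|X_0\|+\|X_0'\|)\e^{-ct},
\]
with constants independent of $\mathcal B$.

Take first $\mathcal B=\Co$ and $X_0=X_0'=0$. The distance $\W_{d_0}$ is complete, so $P_t(0)$ converges to a probability measure $\mu$ on $\Co_*\times\Co$, which is invariant by the Feller property. For a general $X_0\in\X$, we choose $\mathcal B$ containing $q_0$, take $X_0'=0$ and let $s\to+\infty$. This gives the estimate of the theorem.

Finally, let $\mu'$ be any invariant probability measure on $\X$, and let $\varphi$ be bounded and Lipschitz continuous on $L^2\times L^2$. By dominated convergence,
\[
\int\varphi\,\dd\mu'=\lim_{t\to+\infty}\int\E[\varphi(X_t)]\,\mu'(\dd X_0)=\int\varphi\,\dd\mu.
\]
Hence $\mu'=\mu$.\qed

\appendix

\section{Proofs of the a priori estimates}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
(i) On the $j$-th mode, the generator of $S_t$ is the matrix
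\[
\begin{pmatrix}m-\lambda_j&m\\-m&-m\end{pmatrix}.
\]
If $\lambda_j\geq2m$, its symmetric part is at most $-m\,\mathrm{Id}$. Each of the finitely many other matrices has trace $-\lambda_j<0$ and determinant $m\lambda_j>0$, so its eigenvalues have negative real parts. Thus $S_t$ decays exponentially on $L^2\times L^2$. For $(p_t,q_t)=S_t(p_0,q_0)$, we write
\[
p_t=\e^{-tA}p_0+m\int_0^t\e^{-(t-s)A}(p_s+q_s)\dd s,\qquad q_t=\e^{-mt}q_0-m\int_0^t\e^{-m(t-s)}p_s\dd s.
\]
The first identity and~\eqref{eq:heat} give the exponential decay of $\|p_t\|$. The second one then gives that of $\|q_t\|$.

(ii) We have
\[
X_t-\bar X_t=S_tX_0+\int_0^tS_{t-s}\big(g(v_s),-g(v_s)\big)\dd s,
\]
and $g$ is bounded, so the first term is controlled by (i). For the second term, we use the equation
\[
\partial_t(Q-\bar q)=-m(Q-\bar q)-m(p-\bar p)-g(y).
\]

(iii) For $s\in[0,1]$, we have $\bar X_{n+s}=S_s\bar X_n+\bar X_s^{(n)}$, where the processes $\bar X^{(n)}$ are copies of $\bar X$. By (i),
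\[
\sup_{s\leq1}\|\bar X_{n+s}\|\leq C\sum_{i=0}^n\e^{-c(n-i)}\sup_{s\leq1}\|\bar X_s^{(i)}\|.
\]
We conclude by Fernique's theorem and convexity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
\emph{Step 1: the Gaussian part.} We claim that $Y=G-O$ is $\gamma$-H\"older continuous from $[0,2]$ to $C([0,x_1])$. We treat the two noises separately.

The contribution of the load to $Y_t(x)$ is $a\int_0^t\chi(t-s,x)B_s\dd s$, where $\chi(t,\cdot)=A\e^{-tA}1$. By the method of images, $\chi$ and $\partial_t\chi$ are bounded on $(0,2]\times[0,x_1]$. This contribution is therefore Lipschitz continuous in time.

The process $\int_0^t\int_x^1\xi$ has spatial covariance $1-x\vee x'$, which is the Green function of $A$. So the contribution of the body force is $Y^b=b\sum_jY^je_j$, where
\[
Y_t^j=\lambda_j^{-1/2}\int_0^t\big(1-\e^{-\lambda_j(t-s)}\big)\dd B_s^j
\]
and the $B^j$ are independent Brownian motions. The process $\partial_tY^j$ has variance at most $1/2$, and the increments of $\lambda_j^{1/2}Y^j$ over a time $s$ have variance at most $Cs$. Hence
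\[
\E[|Y_{t+s}^j-Y_t^j|^2]\leq C\big(s^2\wedge sj^{-2}\big).
\]
Let $0<\epsilon<1/30$ and $\delta=Y^b_{t+s}-Y^b_t$. Summing over $j$ and using $|e_j(x)-e_j(x')|\leq C(j|x-x'|)^\epsilon$, we get
\[
\E[\delta(x)^2]\leq Cs^{3/2},\qquad\E[|\delta(x)-\delta(x')|^2]\leq Cs^{3/2-\epsilon}|x-x'|^{2\epsilon}.
\]
Since $\delta$ is Gaussian, Kolmogorov's criterion in $x$ gives $\E[\|\delta\|^n]\leq C_ns^{n(3/4-\epsilon/2)}$ for all $n$. As $3/4-\epsilon/2>\gamma$, Kolmogorov's criterion in $t$ proves the claim. By Fernique's theorem, the H\"older seminorm $[Y]$ has a Gaussian tail.

\emph{Step 2: conclusion.} Let $t\geq2$ and $t_0=t-2$. For $s\in[t_0,t]$, we have
\[
z_s=\e^{-(s-t_0)A}p_{t_0}+\int_{t_0}^s\e^{-(s-s')A}\sigma(v_{s'})\dd s'+G_{t_0}+Y^{(t_0)}_{s-t_0},
\]
where $Y^{(t_0)}$ is a copy of $Y$. By~\eqref{eq:heat}, the first two terms are $\gamma$-H\"older continuous from $[t-1,t]$ to $\Co$, with seminorm at most $C(1+\sup_{[t_0,t]}\|X_s\|)$. Since $\partial_t(v-z)=-\sigma(v)$, it follows that
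\[
\Xi_t\leq C\Big(1+\sup_{t_0\leq s\leq t}\|X_s\|\Big)+[Y^{(t_0)}].
\]
The result is now a consequence of Lemma~\ref{lem:lin}.(ii) and~(iii).
\end{proof}

\end{document}
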